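\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}

\title{Dual Pairs in Groups of Type $A$ over an Arbitrary Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

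\begin{document}

\begin{abstract}
Following Howe, two subgroups of an algebraic group form a \textit{dual pair} if each is the centralizer of the other. Gaetz has given a list of the reductive dual pairs in $PGL(n,\C)$. We show that this list is incomplete already for $n=4$. We then classify, without repetitions, the reductive dual pairs in every connected reductive group of type $A$ over every field. As an application, we find an asymptotic formula for the logarithm of the number of conjugacy classes of reductive dual pairs in $PGL(p^\nu,\C)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a field $k$ of any characteristic, with separable and algebraic closures $k_s\subseteq\ol k$. Our aim is to determine the conjugacy classes of \textit{reductive dual pairs} in the reductive $k$-groups of type $A$.

A group will be an affine group scheme of finite type, and its elements will be its points with values in commutative $k$-algebras. All other algebras and modules are finite-dimensional. Subgroups are closed, and centralizers, kernels and surjectivity are meant scheme-theoretically. Conjugacy is under the $k$-points of the adjoint group. Over $\C$, these conventions agree with the usual ones.

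\begin{defn}[cf.\ Howe \cite{Howe}]
An ordered pair $(G_1,G_2)$ of subgroups of a group $\bG$ is a \textbf{dual pair} if $Z_{\bG}(G_1)=G_2$ and $Z_{\bG}(G_2)=G_1$. We call $G_i$ \textbf{reductive} if the reduced identity component of $(G_i)_{\ol k}$ is reductive, and we call the pair reductive if both members are.
\end{defn}

The main result, Theorem \ref{thm:main}, classifies the reductive dual pairs in $PGL_1(A)$ for any central simple $k$-algebra $A$. In fact, only one member needs to be reductive. Theorem \ref{thm:unitary} does the same for projective unitary groups, where hermitian forms appear among the parameters. Theorem \ref{thm:typeA} passes from these two cases to all connected reductive groups of type $A$. For pairs with no reductive member we obtain a reduction to associative algebras (Theorem \ref{thm:dictionary}), but no list. Groups of other types are not treated.

\subsection{Prior work}

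Reductive dual pairs were classified in complex reductive Lie algebras by Rubenthaler \cite{Rub}. In isometry groups they are described by tensor products of hermitian spaces; see \cite{Howe,MVW,Schmidt}. Gaetz treated the complex classical groups, as well as the connected pairs in $PGL(n,\C)$, in \cite{Gclassical}; see also \cite{Gthesis}. Gu\'erin \cite{Guerin} classified the centralizers of irreducible subgroups of $PGL(n,\C)$ by means of finite abelian groups with an alternating form, and also studied the other quotients of $SL(n,\C)$.

The closest work is Gaetz's paper \cite{Gaetz}. She proves that the component groups of a dual pair in $PGL(n,\C)$ are dual abelian groups. She then constructs ``single-orbit'' pairs from two vector spaces and three finite abelian groups, and states that every reductive dual pair is glued from these. This last statement needs to be corrected (Section \ref{sec:example}). Corollary \ref{cor:complex} supplies the missing pairs and also decides when two pairs are conjugate. We owe to \cite{Gaetz} both the decomposition into orbits and the argument for the duality of component groups, which Proposition \ref{prop:criterion} extends to group schemes.

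Our tools are classical. They are crossed products, in the sense of the cleft extensions of \cite{DT}; the equivariant Brauer group \cite{FW} and its analog for involutions (cf.\ \cite{PS}); and Mumford's theta groups \cite{Mumford}. Subgroups equipped with a $2$-cohomology class are familiar parameters for graded algebras \cite{BSZ,EK} and for module categories \cite{Ostrik}.

\subsection{Further motivation}

Every centralizer belongs to a dual pair, so a list of dual pairs is a list of centralizers. In theta correspondences, dual pairs are used over local and global fields, and a complex classification does not give the rational conjugacy classes. In characteristic $p$, centralizers in $PGL(n)$ need not be smooth. Our method handles both issues at once. It replaces a dual pair by an algebra with an action of a finite group scheme, and it never requires the component group to split over an inertia subgroup.

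\section{Constructing a ``non-split'' dual pair in \texorpdfstring{$PGL(4,\C)$}{PGL(4,C)}} \label{sec:example}

Give $\C^4$ a basis $v_{xy}$ with $x,y\in\{0,1\}$. Let $G^\circ$ (resp.\ $H^\circ$) be the torus of diagonal matrices whose entries depend only on $x$ (resp.\ only on $y$). Define
$$gv_{0y}=v_{1y},\qquad gv_{1y}=(-1)^yv_{0y},\qquad hv_{xy}=i^{-x}v_{x,1-y},$$
and set $G=\langle G^\circ,g\rangle$ and $H=\langle H^\circ,h\rangle$.

\begin{prop}\label{prop:example}
The images of $G$ and $H$ form a reductive dual pair in $PGL(4,\C)$. Both have dimension $1$ and component group $\Z/4$. This pair is not conjugate to any pair listed in \cite[Section 8]{Gaetz}.
\end{prop}

\begin{proof}
The element $g$ normalizes $G^\circ$ and centralizes $H^\circ$, while $h$ normalizes $H^\circ$ and centralizes $G^\circ$. Moreover,
$$gh=i\,hg,\qquad g^2v_{xy}=(-1)^yv_{xy},\qquad h^2v_{xy}=(-1)^xv_{xy}.$$
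So $G$ and $H$ commute up to scalars, and both component groups are $\Z/4$. The planes $y=0$ and $y=1$ are irreducible under $G$, and $g^2$ tells them apart. Hence $Z_{GL(4,\C)}(G)=H^\circ$.

Suppose that $z$ commutes with $G$ up to scalars. Taking determinants, these scalars are fourth roots of unity, so they define a character of $G/G^\circ$. Some power $h^m$ defines the same character, and then $zh^{-m}\in H^\circ$. Thus $z\in H$. The same reasoning applies with $G$ and $H$ exchanged, so we have a dual pair.

In \cite[Section 8]{Gaetz}, the space is a direct sum of spaces $B\otimes E\otimes L^2(\mathcal L\times\mathcal J\times\mathcal K)$. For each summand, the component group of the whole pair is isomorphic to $\mathcal L\times\wh{\mathcal L}\times\wh{\mathcal J}\times\mathcal K$, and the identity components act through $GL(B)^{|\mathcal K|}$ and $GL(E)^{|\mathcal J|}$. Component group $\Z/4$ forces $\mathcal L=1$ and $\{|\mathcal J|,|\mathcal K|\}=\{1,4\}$. In dimension $4$ there is then just one summand, with $\dim B=\dim E=1$, so one member of the pair in $PGL(4,\C)$ is finite.
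\end{proof}

The step that fails is in \cite[Subsection 6.2]{Gaetz}. There, a subgroup of a semidirect product is taken to split because it maps onto the quotient $\mathcal K$. In our example, the extension of $\mathcal K$ given by the component group is $\Z/4\to\Z/2$.

\section{Preliminaries for showing that our list is complete} \label{sec:prelim}

Until Section \ref{sec:other}, $A$ is a central simple $k$-algebra of degree $n$. For an algebra $B$, let $B^\times$ be its group scheme of units. This is open in an affine space, so it is smooth and connected. It is reductive exactly when $B$ is separable, i.e., when $B_{\ol k}$ is semisimple. Set $PGL_1(A)=A^\times/\Gm$. We write $\ol G$ for a subgroup of $PGL_1(A)$, and $G$ for its preimage in $A^\times$. Let $A^G$ be the subalgebra fixed by $G$, and let $B'$ be the commutant of a subalgebra $B\subseteq A$.

\begin{lemma}\label{lem:linear}
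Let $B\subseteq A$ be a subalgebra and $S$ a commutative $k$-algebra. If $x\in A^\times(S)$ commutes with $B^\times$ up to scalars, then $x$ commutes with $B$.
\end{lemma}

\begin{proof}
Let $\varphi$ be conjugation by $x$, and let $b_1=1,b_2,\dots,b_m$ be a basis of $B$. The generic element $b=\sum t_ib_i$ is a unit over $S[t][1/f]$ for some nonzero $f\in k[t]$. So $\varphi(b)\wedge b=0$ over this ring, and hence over its subring $S[t]$. The coefficient of $t_i^2$ shows that $\varphi(b_i)=c_ib_i$ with $c_i\in S$. The coefficient of $t_1t_i$ then shows that $c_i=c_1=1$.
\end{proof}

We write $\wh\Delta$ for the Cartier dual of a finite commutative group $\Delta$, and $|\Delta|=\dim\cO(\Delta)$ for its order.

\begin{prop}\label{prop:criterion}
Let $\ol G$ and $\ol H$ be commuting subgroups of $PGL_1(A)$. Set $G_0=(A^H)^\times$ and $H_0=(A^G)^\times$. Then $(\ol G,\ol H)$ is a dual pair if and only if $G_0\subseteq G$ and $H_0\subseteq H$. In that case
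$$\Gamma:=G/G_0\quad\text{and}\quad\Delta:=H/H_0$$
are finite commutative groups, and the commutator identifies $\Gamma$ with $\wh\Delta$.
\end{prop}

\begin{proof}
A dual pair clearly satisfies the two inclusions, so assume them. The commutator is a bimultiplicative map $G\times H\to\Gm$. Taking reduced norms shows that it lands in $\mu_n$. Its left and right kernels are $G_0$ and $H_0$. It therefore induces a pairing $\Gamma\times\Delta\to\mu_n$ with trivial kernels, and in particular $\Gamma$ and $\Delta$ are commutative.

To prove finiteness we may take $k=\ol k$. Let $\Gamma_1$ and $\Delta_1$ be the reduced identity components. The pairing is trivial on the connected variety $\Gamma_1\times\Delta_1$. So $\Gamma_1$ embeds in the Cartier dual of the finite group $\Delta/\Delta_1$, and is trivial. Thus $\Gamma$ is finite, and so is $\Delta$ by symmetry. Comparing orders, the embeddings $\Gamma\to\wh\Delta$ and $\Delta\to\wh\Gamma$ are isomorphisms.

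Finally, let $x$ commute with $H$ up to scalars. By Lemma \ref{lem:linear} it commutes with $H_0$, so it defines a character of $\Delta$. After a faithfully flat base change, some $g\in G$ defines the same character. Then $g^{-1}x\in G_0$, so $x\in G$. Hence $\ol G$ is the centralizer of $\ol H$, and the reverse statement follows by symmetry.
\end{proof}

Over $\ol k$, then, $G_0$ and $H_0$ are the reduced identity components of $G$ and $H$. We call $\Gamma$ and $\Delta$ the \textit{component groups}, although they may be non-reduced. For a given finite commutative group $\Delta$, a \textit{$\Delta$-marked} dual pair is a dual pair together with an isomorphism $H/H_0\simeq\Delta$. Forgetting the marking amounts to taking $\Aut(\Delta)$-orbits.

\begin{remark}
For infinite $k$, our results also cover the mutual centralizers in the abstract group $A^\times(k)/k^\times$. These are the groups of $k$-points of the dual pairs with $\Gamma$ and $\Delta$ constant. Indeed, the preimage of one member of an abstract pair consists of the invertible common eigenvectors in $A$ of the other member. It is therefore a finite union of cosets of the unit group of a commutant, and Proposition \ref{prop:criterion} applies to the Zariski closures. Conversely, if $\Gamma$ and $\Delta$ are constant, then every component of $G$ and $H$ has a $k$-point by Hilbert's Theorem 90 for unit groups of algebras, so the $k$-points are dense.
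\end{remark}

\section{Relating dual pairs to crossed products} \label{sec:crossed}

\subsection{Defining crossed products}

Fix a finite commutative group $\Delta$. Its representations are the modules over its group algebra $k\Delta=\cO(\wh\Delta)$. We use two standard facts \cite[I.3, I.8]{Jantzen}. First, $\dim(k\Delta)^\Delta=1$. Second, there is the \textit{tensor identity} $k\Delta\otimes M\simeq k\Delta\otimes M_{\mathrm{triv}}$, natural in the representation $M$, where $M_{\mathrm{triv}}$ is $M$ with the trivial action.

A \textit{$\Delta$-algebra} is a nonzero algebra $R$ on which $\Delta$ acts by automorphisms. A unit $r\in R^\times(S)$ is \textit{homogeneous of degree} $\gamma\in\wh\Delta(S)$ if $\delta(r)=\gamma(\delta)r$ for all $\delta$. The homogeneous units form a subgroup $G_R$ of $R^\times$, and $\deg\colon G_R\to\wh\Delta$ is a homomorphism with kernel $(R^\Delta)^\times$.

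\begin{defn}
A $\Delta$-algebra $R$ is a \textbf{crossed product} if $\deg$ is surjective.
\end{defn}

Note that $\Delta$ acts faithfully on a crossed product. The equivariant modules over a $\Delta$-algebra $D$ are the modules over a finite-dimensional algebra (a smash product), so the Krull--Schmidt and Noether--Deuring theorems apply to them. For such a module $V$, we write $\End_D(V)$ for the $\Delta$-algebra of all $D$-linear endomorphisms.

\begin{lemma}\label{lem:test}
Let $V$ be a nonzero equivariant right module over a $\Delta$-algebra $D$. Then $\End_D(V)$ is a crossed product if and only if $V\otimes k\Delta\simeq V^{\oplus|\Delta|}$ as equivariant $D$-modules.
\end{lemma}

\begin{proof}
Neither condition changes under field extension, so let $k=\ol k$. Put $S=\cO(\wh\Delta)$, with trivial $\Delta$-action, and let $\chi\in\wh\Delta(S)$ be the universal character. Write $S_\chi$ for $S$ with $\Delta$ acting through $\chi$. As a representation, this is $k\Delta$. A unit of degree $\chi$ is the same as an $S$-linear isomorphism of equivariant $D$-modules
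\begin{equation}\label{eq:unit}
V\otimes S_\chi\simeq V\otimes S.
\end{equation}
If $\deg$ is surjective, then it is smooth, since its kernel is smooth. As $S$ is Artinian with residue fields $k$, the point $\chi$ lifts. This gives \eqref{eq:unit}, and we forget the $S$-module structure.

Conversely, the tensor identity gives an $S$-linear isomorphism $V\otimes k\Delta\otimes S_\chi\simeq V\otimes k\Delta\otimes S$. If $V\otimes k\Delta\simeq V^{\oplus|\Delta|}$, then the Krull--Schmidt theorem for equivariant $D\otimes S$-modules yields \eqref{eq:unit}. So $\deg$ has a section as a map of schemes.
\end{proof}

\begin{cor}\label{cor:span}
A crossed product $R$ satisfies $\dim R=|\Delta|\dim R^\Delta$. It is spanned by $G_R$, in the sense that no proper subspace of $R$ contains the subscheme $G_R$.
\end{cor}

\begin{proof}
Apply Lemma \ref{lem:test} with $V=D=R$ and take invariants. By the tensor identity, $(R\otimes k\Delta)^\Delta$ has dimension $\dim R$, which gives the formula. The span of $G_R$ is a $\Delta$-stable subalgebra containing $R^\Delta$, and it is again a crossed product. By the formula, it has the same dimension as $R$.
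\end{proof}

\subsection{Recovering a dual pair from a single algebra}

Let $R\subseteq A$ be a subalgebra with a faithful $\Delta$-action. Let $H_R$ be the group of units of $A$ that normalize $R$ and act on it as an element of $\Delta$. The map $H_R\to\Delta$ has kernel $(R')^\times$.

\begin{thm}\label{thm:dictionary}
The assignment $R\mapsto(\ol G_R,\ol H_R)$ is a bijection onto the $\Delta$-marked dual pairs in $PGL_1(A)$ from the subalgebras $R\subseteq A$ equipped with a $\Delta$-action such that
\begin{enumerate}[label=(\roman*)]
\item $R$ is a crossed product,
\item $H_R\to\Delta$ is surjective, and
\item $R''=R$.
\end{enumerate}
Here $G_0=(R^\Delta)^\times$ and $H_0=(R')^\times$. The group $\ol H_R$ is reductive if and only if $R$ is separable, and (iii) is automatic for separable $R$.
\end{thm}

\begin{proof}
Suppose that $R$ satisfies (i)--(iii). By definition, $G_R$ and $H_R$ commute up to scalars. Corollary \ref{cor:span} gives $A^{G_R}=R'$. Since $(R')^\times\subseteq H_R$, we have $A^{H_R}\subseteq R''=R$, so (ii) gives $A^{H_R}=R^\Delta$. By Proposition \ref{prop:criterion} we obtain a dual pair, and (ii) marks it. The marked pair determines $R=(A^{G_R})'$ together with its action.

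Conversely, let $(\ol G,\ol H)$ be a marked pair, and put $R=(A^G)'$. Being a commutant, $R$ satisfies (iii). The group $H$ preserves $A^G$, hence $R$, and $H_0$ acts trivially on $R$. So $\Delta$ acts on $R$, and (ii) holds. The elements of $G$ are homogeneous units of $R$, and Proposition \ref{prop:criterion} gives (i). Now $G\subseteq G_R$ and $H\subseteq H_R$. As $\ol G_R$ and $\ol H_R$ commute, both inclusions are equalities.

The last sentence holds because a separable subalgebra of $A$ has separable commutant and equals its double commutant.
\end{proof}

Every algebra $R$ occurs in Theorem \ref{thm:dictionary}, with $\Delta=1$ and $A=\End_k(R)$. A list of all dual pairs would therefore contain a list of all algebras. For this reason we now assume that $\ol H$ is reductive.

\section{Classifying dual pairs in \texorpdfstring{$PGL_1(A)$}{PGL(A)}} \label{sec:inner}

\subsection{Finding the crossed products in a Brauer class}

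An \textit{orbit} is a nonempty finite \'etale $k$-scheme $Y$ with a $\Delta$-action that is not a disjoint union of two nonempty stable subschemes. Put $|Y|=\dim\cO(Y)$. An equivariant $\cO(Y)$-module has constant rank, since the level sets of its rank are stable.

A \textit{$\Delta$-algebra over $Y$} is a separable $\Delta$-algebra whose center is identified equivariantly with $\cO(Y)$. Every separable $\Delta$-algebra is uniquely a product of $\Delta$-algebras over orbits. Two $\Delta$-algebras $D_1,D_2$ over $Y$ are \textit{equivalent} if $D_2\simeq\End_{D_1}(V)$ over $Y$ for a nonzero equivariant right $D_1$-module $V$. The equivalence classes form the equivariant Brauer group $\Br_\Delta(Y)$.

\begin{defn}
A \textbf{type} is an isomorphism class of pairs $(Y,\beta)$, where $Y$ is an orbit and $\beta\in\Br_\Delta(Y)$. A \textbf{block} $(Y,\beta,b,e)$ is a type together with two positive integers $b$ and $e$.
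\end{defn}

Types will be computed in Section \ref{sec:explicit}.

\begin{prop}\label{prop:minimal}
Each $\beta\in\Br_\Delta(Y)$ contains an algebra $R_\beta$ such that the crossed products in $\beta$ are, up to isomorphism over $Y$, exactly the matrix algebras $M_b(R_\beta)$ with $b\geq1$ and with $\Delta$ acting on the entries.
\end{prop}

\begin{proof}
Fix $D\in\beta$. Call two modules \textit{proportional} if a positive multiple of one is isomorphic to a positive multiple of the other. For equivariant $D$-modules $V$ and $M$ we have, naturally in $M$,
\begin{equation}\label{eq:yoneda}
\Hom_D(V\otimes k\Delta,M)^\Delta=\Hom_\Delta(k\Delta,\Hom_D(V,M))=\Hom_D(V,M).
\end{equation}
So the equivariant module $V\otimes k\Delta$ depends only on the $D$-module underlying $V$. If $V\neq0$, this underlying module is proportional to $D$, because both have constant rank over $Y$. Hence $V\otimes k\Delta$ is proportional to $Q:=D\otimes k\Delta$ as an equivariant module.

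By the Krull--Schmidt theorem, proportional modules of equal dimension are isomorphic. Lemma \ref{lem:test} now says that $\End_D(V)$ is a crossed product if and only if $V$ is proportional to $Q$. Decompose $Q$ into indecomposables and divide the multiplicities by their greatest common divisor. This gives a module $V_0$, and the modules proportional to $Q$ are the $V_0^{\oplus b}$. Take $R_\beta=\End_D(V_0)$.
\end{proof}

Put $B_\beta=R_\beta^\Delta$, and call the type \textit{separable} if $B_\beta$ is separable. By \eqref{eq:yoneda}, $Q$ is a projective generator, and hence so is $V_0$. Therefore
\begin{equation}\label{eq:morita}
\{\text{equivariant $D$-modules}\}\simeq\{\text{$B_\beta$-modules}\},
\end{equation}
and the same holds over $\ol k$. If $|\Delta|$ is invertible in $k$, then averaging over $\Delta(\ol k)$ shows that the left side is semisimple over $\ol k$. In this case every type is separable.

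\subsection{Embedding a crossed product in \texorpdfstring{$A$}{A}}

Let $R=\prod_yR_y$ be a separable algebra, where $R_y$ is simple with center $k(y)$. The \textit{multiplicity} of an $(R,A)$-bimodule $W=\bigoplus_yW_y$ is the function
$$m_W(y)=\frac{\dim_{k(y)}W_y}{n\deg R_y}.$$
By Wedderburn theory, $m_W$ determines $W$, and $m_W(y)$ can be any nonnegative multiple of the index of the central simple $k(y)$-algebra $R_y\otimes_kA^{\mathrm{op}}$. Every right $A$-module of dimension $n^2$ is isomorphic to $A$. So the conjugacy classes of embeddings $R\to A$ correspond to the isomorphism classes of bimodules of dimension $n^2$ with everywhere positive multiplicity.

\begin{lemma}\label{lem:mult}
Let $R\subseteq A$ be a separable subalgebra with a faithful $\Delta$-action. Then $H_R\to\Delta$ is surjective if and only if the multiplicity of the bimodule $A$ is constant on each orbit.
\end{lemma}

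\begin{proof}
Either condition can be checked over $\ol k$, so let $k=\ol k$ and $A=\End(U)$. The multiplicity at $y$ is then the multiplicity in $U$ of the simple $R_y$-module. If every $\delta\in\Delta(k)$ is induced by a unit of $A$, then $U$ is isomorphic to all of its twists, so the multiplicity is constant on orbits.

Conversely, let $S$ be a local factor of $\cO(\Delta)$, with tautological point $\delta\in\Delta(S)$. Consider the $R\otimes S$-module $U\otimes S$ and its twist by $\delta$. At each $y$, their components are free $S$-modules of the same rank. Since $R\otimes S$ is a product of matrix algebras over the local ring $S$, the two modules are isomorphic. An isomorphism is a lift of $\delta$ to $H_R(S)$.
\end{proof}

For a type $(Y,\beta)$, let $m$ be the least common multiple of the indices of the algebras $(R_\beta)_y\otimes_kA^{\mathrm{op}}$ for $y\in Y$. Let $W_\beta$ be the $(R_\beta,A)$-bimodule of constant multiplicity $m$, and let $E_\beta$ be its algebra of bimodule endomorphisms. Define the \textit{weight} of the type to be
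$$w_A(Y,\beta):=|Y|\cdot\deg R_\beta\cdot m=\tfrac1n\dim W_\beta.$$

\begin{thm}\label{thm:main}
Let $A$ be a central simple algebra of degree $n$ over any field $k$, and let $\Delta$ be a finite commutative $k$-group scheme. The conjugacy classes of $\Delta$-marked dual pairs $(\ol G,\ol H)$ in $PGL_1(A)$ with $\ol H$ reductive are in bijection with the finite multisets of blocks $\{(Y_i,\beta_i,b_i,e_i)\}$ such that
$$\sum_ib_i\,e_i\,w_A(Y_i,\beta_i)=n.$$
The corresponding pair is $(\ol G_R,\ol H_R)$, where $R=\prod_iM_{b_i}(R_{\beta_i})$ is embedded in $A$ through the bimodule $\bigoplus_ik^{b_i}\otimes W_{\beta_i}^{\oplus e_i}$. Moreover:
\begin{itemize}
\item $G_0=\prod_iGL_{b_i}(B_{\beta_i})$ and $H_0=\prod_iGL_{e_i}(E_{\beta_i})$.
\item The pair is reductive if and only if all of its types are separable. This is automatic when $|\Delta|$ is invertible in $k$.
\item Two unmarked pairs are conjugate if and only if some isomorphism between their groups $\Delta$ matches their multisets of blocks.
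\end{itemize}
\end{thm}

\begin{proof}
By Theorem \ref{thm:dictionary} and Lemma \ref{lem:mult}, we must classify up to isomorphism the pairs $(R,W)$ of the following kind: $R$ is a separable crossed product, and $W$ is an $(R,A)$-bimodule of dimension $n^2$ whose multiplicity is positive and constant on orbits.

Write $R=\prod R_i$ with $R_i$ a $\Delta$-algebra over an orbit $Y_i$. By Lemma \ref{lem:test}, $R$ is a crossed product if and only if each $R_i$ is. By Proposition \ref{prop:minimal}, the isomorphism class of such an $R_i$ amounts to a type $(Y_i,\beta_i)$ and a positive integer $b_i$, both arbitrary. Passing to matrices does not change indices. So the possible components of $W$ over $Y_i$ are exactly the bimodules $k^{b_i}\otimes W_{\beta_i}^{\oplus e_i}$ with $e_i\geq1$, and these have dimension $n\,b_ie_iw_A(Y_i,\beta_i)$. This proves the bijection.

The first two additional statements follow from $G_0=(R^\Delta)^\times$ and $H_0=(R')^\times$. The third follows by forgetting the marking.
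\end{proof}

\section{Understanding the types explicitly} \label{sec:explicit}

\subsection{Computing the types for \'etale \texorpdfstring{$\Delta$}{Delta}}

The next result covers every $\Delta$ in characteristic zero.

\begin{prop}\label{prop:etale}
Let $\Delta$ be \'etale, and let $\Pi=\Delta(k_s)\rtimes\Gal(k_s/k)$ act on $k_s$ through the Galois group. The orbits correspond to the $\Pi$-sets $\Pi/P$ with $P$ an open subgroup, and
$$\Br_\Delta(\Pi/P)\simeq H^2(P,k_s^\times).$$
Thus the types are the $\Pi$-conjugacy classes of pairs $(P,\beta)$ with $\beta\in H^2(P,k_s^\times)$.
\end{prop}

\begin{proof}
Galois descent gives the description of the orbits. It also shows that a $\Delta$-algebra over $\Pi/P$ amounts to its fiber at the base point, which is a matrix algebra $\End(F)$ over $k_s$ with a continuous semilinear $P$-action. By the Skolem--Noether theorem, $x\in P$ acts as conjugation by a semilinear bijection $u_x$ of $F$, unique up to a scalar. We may take the matrix of $u_x$ to be locally constant in $x$. Then $u_xu_y=c(x,y)u_{xy}$ for a continuous $2$-cocycle $c$.

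An equivalence between the algebras with fibers $\End(F_1)$ and $\End(F_2)$ has fiber $\Hom(F_1,F_2)$. A compatible $P$-action on this space must have the form $v\mapsto\lambda_xu_{2,x}vu_{1,x}^{-1}$ with $\lambda_x\in k_s^\times$. Such an action exists exactly when the two cocycles are cohomologous.

Finally, a continuous cocycle $c$ factors, as a function, through a finite quotient $\ol P$ of $P$. It is realized by $u_x(\lambda v_y)=x(\lambda)c(x,y)v_{xy}$ on the space with basis $\{v_y\}_{y\in\ol P}$.
\end{proof}

\subsection{Computing the types for algebraically closed \texorpdfstring{$k$}{k}}

Let $\widetilde T$ be a central extension of a finite commutative group $T$ by $\Gm$. Write $\omega\colon T\times T\to\Gm$ for its commutator pairing, and $T^\perp$ for the kernel of $\omega$.

\begin{prop}\label{prop:closed}
Let $k=\ol k$. The types correspond to the pairs $(T,\widetilde T)$, where $T$ is an open subgroup of $\Delta$ and $\widetilde T$ is an equivalence class of central extensions of $T$ by $\Gm$. A type is separable if and only if $T^\perp$ is diagonalizable. In that case $[T:T^\perp]=\ell^2$ for an integer $\ell\geq 1$, and
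$$w_A=|\Delta|/\ell,\qquad B_\beta\simeq k^{|T^\perp|},\qquad E_\beta\simeq k^{[\Delta:T]}.$$
\end{prop}

\begin{proof}
The orbits are the quotients $\Delta/T$ with $T$ open. A $\Delta$-algebra over $\Delta/T$ amounts to its fiber at the base point, that is, to a homomorphism $T\to PGL(F)$. Since $\Delta$ is commutative, all fibers are $T$-isomorphic, so the base point does not matter. Pulling back $GL(F)$ gives an extension $\widetilde T$. As in the previous proof, two algebras are equivalent exactly when their extensions are.

Let $C$ be the twisted group algebra of an extension $\widetilde T$, i.e., the dual of the weight-one part of $\cO(\widetilde T)$. It has dimension $|T|$, it is spanned by $\widetilde T$, and its modules are the representations of $\widetilde T$ on which $\Gm$ has weight one. Taking $F=C$ shows that every extension occurs. The functor $F_1\mapsto\Hom(F,F_1)$ identifies $C$-modules with fibers of equivariant $D$-modules, where $D$ has fiber $\End(F)$. By \eqref{eq:morita}, the type is separable if and only if $C$ is semisimple.

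A commutative extension of a finite group scheme by $\Gm$ splits over $\ol k$ \cite[\S23]{Mumford}. So the preimage of $T^\perp$ spans a central subalgebra of $C$ isomorphic to $kT^\perp=\cO(\wh{T^\perp})$. If $C$ is semisimple, this subalgebra is reduced, which means that $T^\perp$ is diagonalizable.

For the converse, let $\chi\in\wh T$ act on $C$ by $t\mapsto\chi(t)t$ for $t\in\widetilde T$. The elements of $\widetilde T$ are homogeneous units of all degrees, so $C$ is a crossed product for $\wh T$. So is its quotient by any proper stable ideal. By Corollary \ref{cor:span}, such a quotient has dimension at least $|T|$. Hence $0$ is the only proper $\wh T$-stable ideal.

Let $I$ be the image of the map $T\to\wh T$ given by $\omega$. It acts by inner automorphisms, so it preserves every ideal. Suppose that $T^\perp$ is diagonalizable. Then $\wh T/I=\wh{T^\perp}$ is \'etale, so every $\wh T(k)$-stable ideal is $\wh T$-stable. Thus the radical of $C$ vanishes, and $\wh T(k)/I(k)$ permutes the simple factors transitively. There are therefore at most $|T^\perp|$ factors. There are also at least this many, since $kT^\perp$ is central. So $C\simeq M_\ell(k)^{|T^\perp|}$ with $\ell^2=[T:T^\perp]$.

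The module $Q=D\otimes k\Delta$ is isomorphic to its twists by $\wh\Delta(k)$, which maps onto $\wh T(k)$. So all simple modules occur in $Q$ equally often, and $V_0$ corresponds to the sum $F_0$ of the simple $C$-modules, each taken once. Hence $B_\beta\simeq k^{|T^\perp|}$ and $\deg R_\beta=\dim F_0=|T|/\ell$. The other two formulas follow because $|Y|=[\Delta:T]$ and $m=1$.
\end{proof}

Over $\C$, the commutator pairing identifies the classes of central extensions of $T$ by $\C^\times$ with the alternating bicharacters of $T$. Theorem \ref{thm:main} therefore takes the following form.

\begin{cor}\label{cor:complex}
The conjugacy classes of reductive dual pairs in $PGL(n,\C)$ are in bijection with the isomorphism classes of the following data: a finite abelian group $\Delta$, and a multiset of quadruples $(T_i,\omega_i,b_i,e_i)$, where $\omega_i$ is an alternating bicharacter of a subgroup $T_i\subseteq\Delta$, and $b_i,e_i$ are positive integers with
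$$\sum_i\frac{b_i\,e_i\,|\Delta|}{\sqrt{[T_i:T_i^\perp]}}=n.$$
The component groups are $\wh\Delta$ and $\Delta$, and
$$G^\circ=\prod_iGL(b_i,\C)^{|T_i^\perp|},\qquad H^\circ=\prod_iGL(e_i,\C)^{[\Delta:T_i]}.$$
\end{cor}

\begin{remark}
The single-orbit pairs constructed in \cite{Gaetz} have one block, with
$$\Delta=\mathcal L\times\wh{\mathcal L}\times\wh{\mathcal K}\times\mathcal J,\qquad T=\mathcal L\times\wh{\mathcal L}\times\wh{\mathcal K},\qquad T^\perp=\wh{\mathcal K}.$$
These are the blocks for which both inclusions $T^\perp\subseteq T\subseteq\Delta$ split. The pair in Proposition \ref{prop:example} has $\Delta=\Z/4$ and $T=2\Delta$. The case of one block with $T=\Delta$ and $e=1$ recovers Gu\'erin's classification \cite{Guerin}, in which $T^\perp\subseteq T$ is already allowed to be non-split.
\end{remark}

\section{Classifying dual pairs in the other groups of type \texorpdfstring{$A$}{A}} \label{sec:other}

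\subsection{Passing to unitary groups}

Let $K/k$ be a separable quadratic field extension with norm-one torus $\mathbb T$. Let $A$ be a central simple $K$-algebra with an involution $\sigma$ inducing the conjugation of $K/k$, and put $\bP=PGU(A,\sigma)$. Then $\bP_K=PGL_1(A)$, and $\bP(k)$ is the group of similitudes of the hermitian right $A$-module $(A,\sigma(x)y)$, modulo $K^\times$ \cite[\S23]{KMRT}.

A dual pair in $\bP$ is a dual pair in $\bP_K$ whose members are stable under the descent map $a\mapsto\sigma(a)^{-1}$. The groups $G_0$ and $H_0$ are then stable too, so $\Gamma$ and $\Delta$ descend to $k$. The constructions of Theorem \ref{thm:dictionary} commute with descent. Hence $\Delta$-marked dual pairs in $\bP$ correspond to $\sigma$-stable $K$-subalgebras $R$, with a $\Delta$-action commuting with $\sigma$, that satisfy (i)--(iii) over $K$. By Lemma \ref{lem:test}, it makes no difference whether (i) is read over $k$ or over $K$.

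Hermitian forms will always be nonsingular. For an orbit $Y$ over $k$, consider separable $\Delta$-algebras $D$ with center $\cO(Y)\otimes K$, equipped with a $\Delta$-invariant involution $\tau$ that fixes $\cO(Y)$ and conjugates $K$. Declare $(D,\tau)$ equivalent to $\End_D(V)$ with its adjoint involution, for every nonzero equivariant hermitian right $D$-module $V$. A \textit{unitary type} is an isomorphism class of pairs $(Y,\beta)$ with $\beta$ such an equivalence class.

For \'etale $\Delta$, the unitary types are the $\Pi$-conjugacy classes of pairs $(P,\beta)$ with
$$\beta\in H^2(P,\mathbb T(k_s)).$$
Indeed, in the proof of Proposition \ref{prop:etale} we now take $F$ to be a hermitian module over $K\otimes k_s$. The norm of $K\otimes k_s$ is surjective, so the $u_x$ can be scaled to be semilinear isometries. They are then unique up to $\mathbb T(k_s)$, and $c$ and $\lambda$ take values in this group. In the last step, declare the basis $\{v_y\}$ orthonormal.

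A \textit{hermitian $(D,A)$-bimodule} is a bimodule over $K$ with an $A$-valued hermitian form for which the adjoint of each $d\in D$ is $\tau(d)$. We use hermitian Morita theory \cite[I.9]{Knus}: for $R=\End_D(V)$, the functor $V\otimes_D-$ is an equivalence from hermitian $(D,A)$-bimodules to hermitian $(R,A)$-bimodules, with inverse $V^*\otimes_R-$. It preserves multiplicities. The form on a tensor product is $\langle v\otimes w,v_1\otimes w_1\rangle=\langle w,\langle v,v_1\rangle w_1\rangle$.

\begin{lemma}\label{lem:forms}
Each unitary type has a representative $R_\beta$ and a hermitian $(R_\beta,A)$-bimodule $W_\beta$ with the following properties.
\begin{itemize}
\item The equivariant hermitian $R_\beta$-modules whose endomorphism algebra is a crossed product are the modules $V_\bb=R_\beta^{\oplus b}$ with Gram matrix $\bb$. Here $\bb$ is an invertible hermitian matrix over $B_\beta:=R_\beta^\Delta$.
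\item The nonzero hermitian $(R_\beta,A)$-bimodules of constant multiplicity are the bimodules $W_\be=W_\beta^{\oplus e}$ with Gram matrix $\be$. Here $\be$ is an invertible hermitian matrix over the algebra $E_\beta$ of bimodule endomorphisms of $W_\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $D\in\beta$. The rank of a hermitian module is invariant under the conjugation of $K$. So $D$ and its equivariant hermitian modules have constant rank over the center. The proof of Proposition \ref{prop:minimal} applies to the modules of constant rank and produces $V_0$. The hermitian dual $V_0^*$ has the same rank. Its endomorphism algebra is opposite to that of $V_0$, and so is a crossed product. Hence $V_0^*\simeq V_0$. Likewise, over any representative of $\beta$, the bimodule of least constant positive multiplicity is isomorphic to its hermitian dual.

We claim that each such self-dual object $X$ carries a hermitian form. The sesquilinear forms compatible with the structure of $X$ make up the $K$-space of morphisms $X\to X^*$, and the conjugate-symmetric ones are a $k$-form of this space. So the hermitian forms are the $k$-points of a nonempty open subset of an affine space. Over $\ol k$, this subset becomes the variety of isomorphisms $X\to X^*$, so it is homogeneous under the connected $k$-group $\Aut(X)$. It has a $k$-point by density if $k$ is infinite, and by Lang's theorem if $k$ is finite.

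Choose a form on $V_0$, and put $R_\beta=\End_D(V_0)$. When $D$ is replaced by $R_\beta$, the module $V_0$ becomes $R_\beta$ itself. Let $W_\beta$ be the $(R_\beta,A)$-bimodule of least constant positive multiplicity, with a chosen form. The modules in the statement are then multiples of $R_\beta$ and of $W_\beta$, and the forms on these are given by Gram matrices.
\end{proof}

Fix these choices for each unitary type. A \textit{unitary block} is a quadruple $(Y,\beta,\bb,\be)$. A \textit{self-equivalence} of $R_\beta$ is an equivariant hermitian right $R_\beta$-module $M$ together with an isomorphism $R_\beta\simeq\End_{R_\beta}(M)$ respecting $K$, $\Delta$ and the involutions. Two blocks of the same type, with matrices $(\bb_1,\be_1)$ and $(\bb_2,\be_2)$, are \textit{equivalent} if there is a self-equivalence $M$ with
\begin{equation}\label{eq:equiv}
V_{\bb_1}\simeq V_{\bb_2}\otimes_{R_\beta}M\qquad\text{and}\qquad M\otimes_{R_\beta}W_{\be_1}\simeq W_{\be_2}.
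\end{equation}
This generalizes the classical operation of moving a scalar from one factor of a tensor product of forms to the other.

\begin{thm}\label{thm:unitary}
Consider the finite multisets of equivalence classes of unitary blocks for which the orthogonal sum
$$\bigoplus_iV_{\bb_i}\otimes_{R_{\beta_i}}W_{\be_i}$$
is similar to $(A,\sigma(x)y)$ as a hermitian $A$-module. Taken up to multiplying all $\be_i$ by one element of $k^\times$, these multisets are in bijection with the conjugacy classes of $\Delta$-marked dual pairs in $PGU(A,\sigma)$ with $\ol H$ reductive. The pair is reductive if and only if every $B_{\beta_i}$ is separable.
\end{thm}

\begin{proof}
We have $\End_A(A)=A$, with adjoint involution $\sigma$. By the description of $\bP(k)$, a conjugacy class of embeddings $(R,\tau)\to(A,\sigma)$ is thus the same as a faithful hermitian $(R,A)$-bimodule that is similar to $A$ as a hermitian $A$-module, taken up to isometry and scaling.

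Decompose a separable $R$ and its bimodule according to the orbits in the spectrum of the $\tau$-fixed part of the center. The multiplicity of a hermitian bimodule is invariant under the conjugation of $K$. By Lemmas \ref{lem:mult} and \ref{lem:forms} and Morita theory, (i) and (ii) therefore hold exactly when every piece is isomorphic to $(\End(V_\bb),V_\bb\otimes W_\be)$ for some unitary block.

It remains to compare two pieces. If \eqref{eq:equiv} holds, the pieces are isomorphic. Conversely, isomorphic pieces have the same type. Use an isomorphism between them to identify both algebras with a single algebra $R$, and put $M=V_{\bb_2}^*\otimes_RV_{\bb_1}$. This is a self-equivalence with $V_{\bb_2}\otimes M\simeq V_{\bb_1}$, and
$$M\otimes W_{\be_1}\simeq V_{\bb_2}^*\otimes_R(V_{\bb_2}\otimes W_{\be_2})\simeq W_{\be_2}.$$
The last statement follows from $R^\Delta=\prod_iM_{b_i}(B_{\beta_i})$.
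\end{proof}

\subsection{Passing to products and central isogenies}

Let $\bG$ be a smooth connected reductive group whose root system has only components of type $A$. Its adjoint group $\bP$ is a product of Weil restrictions of groups $\bP_j$ along finite separable extensions $k_j/k$, where each $\bP_j$ is of the form $PGL_1(A)$ or $PGU(A,\sigma)$ \cite[\S26]{KMRT}. Let $\bG_{\mathrm{sc}}$ be the simply connected cover of $\bP$, let $Z$ be its center, and let $N\subseteq Z$ be the kernel of $\bG_{\mathrm{sc}}\to\bG$.

Suppose that we are given a dual pair $(\ol G_j,\ol H_j)$ in each $\bP_j$. Write $G^+$, $H^+$, $\Gamma^+$ and $\Delta^+$ for the products of the Weil restrictions of the $\ol G_j$, $\ol H_j$, $\Gamma_j$ and $\Delta_j$, respectively. The commutator gives a pairing
\begin{equation}\label{eq:pairing}
\Gamma^+\times\Delta^+\to Z/N.
\end{equation}
Over $k_s$, the groups $\Gamma^+$ and $\Delta^+$ are products indexed by the simple factors of $\bP$. Call a subgroup \textit{full} if it maps onto each factor of this product.

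\begin{thm}\label{thm:typeA}
The dual pairs in $\bG$ are in bijection with the following data: a dual pair in each $\bP_j$, and full subgroups $\Gamma\subseteq\Gamma^+$ and $\Delta\subseteq\Delta^+$ that are each other's annihilators under \eqref{eq:pairing}. The members are obtained by taking the preimages of $\Gamma$ and $\Delta$ in $G^+$ and $H^+$, and then in $\bG$.

The pair is reductive if and only if all of the pairs in the $\bP_j$ are. Two pairs are conjugate if and only if there are isomorphisms between their groups $\Delta_j$ that match the conjugacy classes of marked pairs in the $\bP_j$ and match the subgroups $\Delta$.
\end{thm}

\begin{proof}
The construction commutes with Galois descent, so for the bijection we may take $k=k_s$ and $\bP=\prod_jPGL_1(A_j)$. Centralizers contain the center of $\bG$, so they are determined by their images in $\bP$. The commutator map of $\bG$ factors through a map $\bP\times\bP\to\bG_{\mathrm{sc}}$. Two elements of $\bG$ commute exactly when this map sends their images into $N$.

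Let $(\ol G,\ol H)$ be the image of a dual pair, and let $\ol G_j$ and $\ol H_j$ be the projections to $\bP_j$. These commute. The subgroup $(A_j^{H_j})^\times/\Gm$ of the factor $\bP_j$ has trivial commutator with $\ol H$ in $\bG_{\mathrm{sc}}$, so it lies in $\ol G$. The same holds with $G$ and $H$ exchanged. By Proposition \ref{prop:criterion}, each $(\ol G_j,\ol H_j)$ is a dual pair, and $\ol G$ and $\ol H$ are the preimages of full subgroups of $\Gamma^+$ and $\Delta^+$.

Now start with any dual pairs in the $\bP_j$, and let $\ol H\subseteq H^+$ be the preimage of a full subgroup $\Delta$. Then $\ol H$ maps onto each $\ol H_j$, so its centralizer in $\bP$ is $G^+$. The elements of $\bP$ whose commutators with $\ol H$ lie in $N$ therefore form the preimage of the annihilator of $\Delta$. Together with the symmetric statement, this proves the bijection.

Over $\ol k$, the groups $\ol G$ and $G^+$ have the same reduced identity component, as do $\ol H$ and $H^+$. This gives the statement on reductivity. The conjugacy statement holds because the bijection is equivariant for $\bP(k)=\prod_j\bP_j(k_j)$, and because $\Delta$ determines $\Gamma$.
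\end{proof}

\begin{cor}\label{cor:isogeny}
Suppose that $\bP$ is absolutely simple and that $N$ has order $d$; for example, let $\bG=SL_1(A)/\mu_d$. Then the dual pairs in $\bG$ are the preimages of the dual pairs in $\bP$ whose component groups are killed by $d$.
\end{cor}

\begin{proof}
The only full subgroups are $\Gamma^+$ and $\Delta^+$ themselves. Over $k_s$, the perfect pairing between them lands in $N=\mu_d$ if and only if they are killed by $d$.
\end{proof}

\section{Counting dual pairs in \texorpdfstring{$PGL(n,\C)$}{PGL(n,C)}}

Let $a(n)$ be the number of conjugacy classes of reductive dual pairs in $PGL(n,\C)$.

\begin{thm}\label{thm:count}
Fix a prime $p$. As $\nu\to\infty$,
$$\log a(p^\nu)=p^\nu\log p\cdot\max_{s\in\{1,\dots,\nu\}}\frac{2s^2-\nu}{p^s}+O\big(p^{\nu-\sqrt{\nu/2}}\big).$$
The main term has order of magnitude $\sqrt\nu\,p^{\nu-\sqrt{\nu/2}}$.
\end{thm}

\begin{proof}
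Put $n=p^\nu$ and $s_0=\sqrt{\nu/2}$. For $s=s_0+v$, the fraction equals $(4s_0v+2v^2)p^{-v}p^{-s_0}$. This gives the order of the main term, and shows that the maximum is attained at some $s>s_0$.

For the lower bound, take this $s$, and put $\Delta=(\Z/p)^{2s}$ and $m=p^{\nu-s}$. The number of nondegenerate alternating bicharacters of $\Delta$ is
$$L_0=p^{s(2s-1)}\prod_{i=1}^s(1-p^{1-2i})\geq\tfrac14p^{s(2s-1)}.$$
Each has weight $p^s$. Taking all $b_i=e_i=1$ in Corollary \ref{cor:complex} gives at least $L_0^m/m!\geq(L_0/m)^m$ multisets. Since $L_0/m\geq\frac14p^{2s^2-\nu}$ and $|\Aut(\Delta)|\leq p^{4\nu^2}$, the lower bound follows.

For the upper bound, note that $\ell^2$ divides $|\Delta|$ for every type. So $|\Delta|$ divides the product of any two weights, and hence divides $n^2$. Thus $|\Delta|=p^t$ with $t\leq2\nu$, which leaves at most $2^{2\nu+1}$ groups $\Delta$. Fix one, and put $s=\lceil t/2\rceil$ and $m=p^{\nu-s}$. Every weight is at least $p^s$, so $\sum b_ie_i\leq m$.

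The number of subgroups of $\Delta$ of order $p^j$ is at most the Gaussian binomial coefficient $\binom tj_p\leq4p^{j(t-j)}$. To see this, separate the subgroups according to whether they contain a fixed subgroup of order $p$; induction gives the bound $\binom{t-1}{j-1}_p+p^j\binom{t-1}j_p=\binom tj_p$. Each such subgroup $T$ has $|\bigwedge^2T|\leq p^{\binom j2}$ alternating bicharacters. So the number of types is at most
$$\sum_j4p^{j(t-j)+\binom j2}=4p^{\binom t2}\sum_jp^{-\binom{t-j}2}\leq L:=12p^{s(2s-1)}.$$
For any $0<x<1$, the number of multisets of blocks is therefore at most $x^{-m}\Phi(x)^L$, where $\Phi(x)=\prod_{b,e\geq1}(1-x^{be})^{-1}$. Note that $L/m=12p^{2s^2-\nu}$.

If $s>s_0$, take $x=m/L<1/12$. Then $\log\Phi(x)=O(x)$, so the logarithm of our bound is
$$m\log(L/m)+O(m)=p^{\nu-s}(2s^2-\nu)\log p+O(p^{\nu-s_0}).$$
If $s\leq s_0$, take $x=\exp(-y)$ with $y=(L/m)^{1/3}$. Since $\exp(-u)\leq u^{-2}$ for $u>0$, we have $\log\Phi(x)=\sum_{b,e,j\geq1}j^{-1}\exp(-ybej)=O(y^{-2})$. The logarithm of our bound is then
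$$O(my)=O\big(p^{\nu-s-\frac23(s_0^2-s^2)}\big),$$
which is $O(p^{\nu-s_0})$ once $s_0\geq3/2$.
\end{proof}

For $\Delta=1$, the last estimate shows that there are only $\exp(O(n^{2/3}))$ classes of connected pairs, out of $\exp(n^{1-o(1)})$ classes in all.

\section{Conclusion: The data that determine a dual pair in type \texorpdfstring{$A$}{A}}

\subsection{Simple adjoint groups}

By Theorem \ref{thm:main}, a conjugacy class of reductive dual pairs in $PGL_1(A)$ is the same as an isomorphism class of the following data:
\begin{itemize}
\item a finite commutative $k$-group scheme $\Delta$, and
\item a multiset of blocks $(Y_i,\beta_i,b_i,e_i)$ of separable type with $\sum_ib_ie_iw_A(Y_i,\beta_i)=\deg A$.
\end{itemize}
In characteristic zero, every type is separable. It is given by an open subgroup $P$ of $\Delta(k_s)\rtimes\Gal(k_s/k)$ and a class in $H^2(P,k_s^\times)$, up to conjugacy. Over $\C$, it is a subgroup of $\Delta$ with an alternating bicharacter. For $PGU(A,\sigma)$, the coefficients $k_s^\times$ become $\mathbb T(k_s)$, and the integers $b_i,e_i$ become hermitian matrices, subject to the conditions and identifications of Theorem \ref{thm:unitary}.

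\subsection{General groups of type \texorpdfstring{$A$}{A}}

By Theorem \ref{thm:typeA}, a reductive dual pair in $\bG$ is specified by:
\begin{itemize}
\item the data above for each simple factor of the adjoint group, and
\item full subgroups of $\Gamma^+$ and $\Delta^+$ that are each other's annihilators modulo $N$.
\end{itemize}

\section*{Index of Notation}

\noindent
\begin{tabular}{lp{0.76\linewidth}}
$G_0$, $H_0$ & the unit groups of $A^H$ and $A^G$; Section \ref{sec:prelim}.\\
$\Gamma$, $\Delta$ & the component groups $G/G_0$ and $H/H_0$; Section \ref{sec:prelim}.\\
$G_R$, $H_R$ & the homogeneous units of $R$, and the units of $A$ acting on $R$ through $\Delta$; Section \ref{sec:crossed}.\\
$(Y,\beta)$ & an orbit with an equivariant Brauer class; Section \ref{sec:inner}.\\
$R_\beta$, $B_\beta$ & the smallest crossed product in $\beta$, and its invariants; Section \ref{sec:inner}.\\
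$W_\beta$, $E_\beta$ & the smallest nonzero bimodule of constant multiplicity, and its endomorphisms; Section \ref{sec:inner}.\\
$w_A(Y,\beta)$ & the weight of a type; Section \ref{sec:inner}.\\
$T^\perp$ & the kernel of the commutator pairing on $T$; Section \ref{sec:explicit}.\\
$V_\bb$, $W_\be$ & the hermitian modules of a unitary block; Section \ref{sec:other}.
\end{tabular}

\end{document}
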